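\documentclass{llncs}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\BS}{\mathbf{BS}}

\begin{document}
\title{Sorting syllables: A short proof that the Word Problem in Higman's
group is in P}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Diekert, Laun and Ushakov solved the Word Problem of Higman's group $H_4$ in
time $\Oh(n^6)$. We give a short, self-contained proof of their theorem, which
also yields a better bound. It has three parts:
1.~A word is trivial in $H_4$ if and only if it vanishes when we merge powers of
the same generator and move even generators to the right of odd ones wherever
possible.
2.~In this process two input letters pass each other at most once, so only $n^2$
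binary exponents have to be stored.
3.~These exponents can be handled with a sorted array and Horner's rule.
The resulting algorithm runs in time $\Oh(n^4)$, and in time
$\Oh(n^3\log^2 n)$ if the array is replaced by a balanced search tree.
\end{abstract}
{\small {\bf Key words:} Word Problem, Higman's group, Rewriting, Compression}

\section*{Introduction}

\emph{Higman's group} \cite{higman} is given by the presentation
\[
H_4=\gen{\,a_1,a_2,a_3,a_4 \mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2
\quad (i\in\Z/4\Z)\,}.
\]
Its \emph{Word Problem} asks whether a given word of length $n$ in the letters
$a_i^{\pm1}$ represents the identity. The group is an iterated amalgamated
product, so the problem is decidable. The difficulty is that a word of length
$n$ can represent a power $a_i^m$ where $m$ is a tower of twos of height about
$\log n$.

Myasnikov, Ushakov and Won invented \emph{power circuits} in order to compute
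with such integers \cite{muwpc}, and used them to put the Word Problem of the
Baumslag group into P \cite{muwbg}. Diekert, Laun and Ushakov \cite{dlu} then
obtained the bound $\Oh(n^6)$ for $H_4$. Their algorithm performs Britton
reductions on two nested levels of amalgamation and calls a membership test for
the subgroup $\gen{a_1,a_3}$. Its arithmetic relies on compact markings, a tree
representation of power circuits, and an amortized analysis. Laun \cite{laun}
extended the bound to generalized Higman groups, using rewriting systems and
power circuits over arbitrary bases, and Baker \cite{baker} built on \cite{dlu}
in his work on the conjugacy problem. We are not aware of a bound below
$\Oh(n^6)$ in the literature.

In this paper the algorithm consists of three rules, each acting on two adjacent
powers of generators. One rule merges powers of the same generator. The other
two move a power of $a_2$ or $a_4$ to the right of a power of $a_1$ or $a_3$,
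provided the exponents remain integers. The rules are not confluent, but they
reduce every trivial word to the empty word, in whatever order they are applied
(Prop.~\ref{prop:irr}). Amalgamated products are needed only to prove this; the
algorithm never tests membership in a subgroup. Moreover, the rules sort in one
direction. Hence two letters cross at most once, and the whole computation
involves only $n^2$ exponents, each a sum of fewer than $n$ signed powers of two
(Lem.~\ref{lem:count}). With so little data a naive data structure suffices, and
we obtain time $\Oh(n^4)$ (Thm.~\ref{thm:main}).

The new points are the one-directional rules for $H_4$ and the count which they
allow. The other ingredients have the following origins. The decomposition of
$H_4$ into amalgams is classical \cite{higman,serre}. Orienting commutation
rules is a familiar device for partially commutative monoids \cite{diekert}, and
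our rules are a twisted, partially defined version of sorting in a direct
product of two free groups. The tables of Sect.~\ref{sec:tables} are a
stripped-down form of the reduced power circuits of \cite{muwpc,dlu,laun}, where
one finds sorted nodes, binary search, and comparison from the leading digit
downwards. Separating large from small differences of exponents is also central
to the sign test of Hitarth, Mansutti and Shabadi \cite{hms}. The observation
that the total number of binary digits never grows is the weight invariant of
\cite{dlu}. No result from these papers is assumed. From group theory we quote
only the normal form theorem for amalgamated products.

\section{Notation and preliminaries}\label{sec:notation}

As in \cite{dlu}, time is measured on a random-access machine. Our registers
hold only numbers with $\Oh(\log n)$ bits.

A \emph{syllable} is a power $x^m$ of a generator $x$ with
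$m\in\Z\setminus\{0\}$, and a \emph{word} is a finite sequence of syllables.
Adjacent syllables may have the same generator, so an input of length $n$ is a
word of $n$ syllables with exponents $\pm1$.

We use the normal form theorem in the following form
\cite[Thm.~IV.2.6]{ls}.
\begin{quote}
(NF)\quad Let $C$ be a common subgroup of groups $A$ and $B$. Then $A$ and $B$
embed in $A*_CB$. If $r\ge1$ and $g_1,\ldots,g_r$ lie alternately in
$A\setminus C$ and $B\setminus C$ (starting with either), then
$g_1\cdots g_r\ne1$ in $A*_CB$.
\end{quote}

\section{Tables of compressed integers}\label{sec:tables}

Fix $n\ge2$ and put $L=2n$. The \emph{truncation} of an integer $x$ is
\[
\tr(x)=\max\{-L,\min\{L,x\}\}.
\]
It determines the sign of $x$, and it determines $x$ itself if $|x|<L$.

\begin{definition}\label{def:table}
A \emph{table} is a sorted array of natural numbers
$0=e_0\le e_1\le\cdots\le e_r$, called \emph{entries}, which are stored as
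follows.
\begin{enumerate}[i)]
\item A \emph{term} is an expression $\pm2^e$, given by a sign and a pointer to
an entry $e$. Every entry is a record holding a sum of at most $n$ terms. For
$e_0$ this is the empty sum.
\item The \emph{gaps} $d_j=\tr(e_j-e_{j-1})$ and the \emph{labels}
$p(e_j)=d_1+\cdots+d_j$ are stored as ordinary binary numbers.
\end{enumerate}
\end{definition}

Entries may be huge, but labels are at most $rL$. For all entries $e$ and $f$ we
have
\begin{equation}\label{eq:label}
\tr(e-f)=\tr\bigl(p(e)-p(f)\bigr).
\end{equation}
Indeed, let $e\ge f$. If one of the gaps between them equals $L$, then both
sides are $L$. Otherwise these gaps are exact and $e-f=p(e)-p(f)$. In
particular, entries can be compared in constant time.

\begin{lemma}\label{lem:eval}
Given a table and a sum $x$ of at most $L$ terms, we can compute $\tr(x)$ in
time $\Oh(n\log n)$.
\end{lemma}

\begin{proof}
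Sort the terms by their labels, so that $x=\sum_{j=1}^s\eps_j2^{f_j}$ with
$\eps_j=\pm1$ and $f_1\ge\cdots\ge f_s$. Put $f_{s+1}=e_0=0$. Horner's rule
\[
v_0=0,\qquad v_j=(v_{j-1}+\eps_j)\,2^{f_j-f_{j+1}}\quad(1\le j\le s)
\]
ends with $v_s=x$. If $v_{j-1}\ge1$, then $v_j\ge v_{j-1}-1$. Since $s\le L$, it
follows that $x\ge L$ whenever some $v_j\ge2L$. Likewise, $x\le-L$ whenever some
$v_j\le-2L$. So we may stop as soon as we know that $|v_j|\ge2L$.

Suppose that $v_{j-1}$ has been computed and $|v_{j-1}|<2L$. If
$v_{j-1}+\eps_j=0$, then $v_j=0$. Otherwise we obtain $\tr(f_j-f_{j+1})$ from
Eq.~\ref{eq:label} and double $v_{j-1}+\eps_j$ that many times, stopping if the
absolute value reaches $2L$. If we stop, then $|v_j|\ge2L$ and its sign is
known. If not, then $f_j-f_{j+1}<L$ because $2^L\ge2L$, and we have computed
$v_j$ exactly. Each $j$ requires $\Oh(\log L)$ doublings. \qed
\end{proof}

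\begin{lemma}\label{lem:insert}
Given a table with $\Oh(n^2)$ entries and a sum $x\ge0$ of at most $n$ terms, we
can insert this sum as a new entry in time $\Oh(n^2)$.
\end{lemma}

\begin{proof}
Each difference $x-e_j$ is a sum of at most $L$ terms, so Lem.~\ref{lem:eval}
yields $\tr(x-e_j)$. A binary search finds the last entry $e_j\le x$, together
with the gaps between $x$ and its neighbors, in time $\Oh(n\log^2n)$. We put the
new record after $e_j$ and recompute all labels in one pass. \qed
\end{proof}

\section{Blocked pairs in the Baumslag-Solitar group}\label{sec:bs}

In the group $\BS(1,2)=\gen{a,t\mid tat^{-1}=a^2}$ we have, for $k,m\in\Z$,
\begin{equation}\label{eq:swap}
t^ka^m=a^{2^km}t^k\ \text{ if }2^km\in\Z,\qquad
a^mt^k=t^ka^{2^{-k}m}\ \text{ if }2^{-k}m\in\Z.
\end{equation}
We call a pair of syllables $t^ka^m$ or $a^mt^k$ \emph{blocked} if the
corresponding condition in Eq.~\ref{eq:swap} fails. Note that the inverse of a
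blocked pair is a blocked pair.

The group acts on $\Q$ from the left by $a(z)=z+1$ and $t(z)=2z$. The action
shows that $a$ and $t$ have infinite order and that $\gen a\cap\gen t=\{1\}$.

\begin{lemma}\label{lem:bs}
Let $\{x,y\}=\{a,t\}$, and let $v$ be a non-empty product of blocked pairs, all
of the form $x^iy^j$. Then $v\notin\gen y\gen x$.
\end{lemma}

\begin{proof}
Let $x=t$ and $y=a$. A blocked pair $t^ka^m$ acts as $z\mapsto2^k(z+m)$, where
$2^km\notin\Z$ and hence $k<0$. It maps $0$ to a non-integer, and it maps
non-integers to non-integers. Therefore $v(0)\notin\Z$, whereas every element of
$\gen a\gen t$ maps $0$ into $\Z$. For $x=a$ and $y=t$, apply the first case to
$v^{-1}$. \qed
\end{proof}

\section{Higman's group}\label{sec:higman}

We call $a_2,a_4$ and their syllables \emph{even}, and $a_1,a_3$ and their
syllables \emph{odd}. Consider the following rules on words, with indices in
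$\Z/4\Z$.
\begin{align}
a_i^m\,a_i^k&\ \longrightarrow\ a_i^{m+k}
  &&\text{(the empty word if $m+k=0$),}\tag{R1}\\
a_i^k\,a_{i-1}^m&\ \longrightarrow\ a_{i-1}^{2^km}\,a_i^k
  &&\text{if $i$ is even and $2^km\in\Z$,}\tag{R2}\\
a_i^m\,a_{i+1}^k&\ \longrightarrow\ a_{i+1}^k\,a_i^{2^{-k}m}
  &&\text{if $i$ is even and $2^{-k}m\in\Z$.}\tag{R3}
\end{align}
By Eq.~\ref{eq:swap} they preserve the element of $H_4$ which a word represents.
A word is \emph{irreducible} if no rule applies to it. This means that adjacent
syllables have different generators, and that whenever an even syllable is
followed by an odd one, they form a blocked pair. Factors of irreducible words
are irreducible.

\begin{example}
We have
\[
a_3a_2a_3^{-1}a_1a_2^{-2}\to a_3a_3^{-1}a_2^2a_1a_2^{-2}\to a_2^2a_1a_2^{-2}
\to a_1^4a_2^2a_2^{-2}\to a_1^4.
\]
Irreducible words are not unique normal forms: $a_2^{-1}a_1^3$ and
$a_1a_2^{-1}a_1$ are both irreducible, and they are equal in $H_4$.
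\end{example}

\begin{proposition}\label{prop:irr}
A non-empty irreducible word does not represent $1$ in $H_4$.
\end{proposition}

\begin{proof}
Let $G_{i,i+1}=\gen{a_i,a_{i+1}\mid a_{i+1}a_ia_{i+1}^{-1}=a_i^2}\simeq\BS(1,2)$,
and put
\[
G_{123}=G_{12}*_{\gen{a_2}}G_{23},\qquad G_{341}=G_{34}*_{\gen{a_4}}G_{41}.
\]
We add one generator at a time.

\medskip\noindent
\emph{1.) Let $y\in\{a_1,a_3\}$. An irreducible word $u$ over $a_2,y$ which
contains an odd syllable does not lie in the subgroup $\gen{a_2}$ of $G_{12}$ or
$G_{23}$, respectively.}

Write $u=y^jva_2^h$, where $j,h\in\Z$ and $v$ is a product of blocked pairs,
each beginning with its even syllable. If $v$ is non-empty, the claim follows
from Lem.~\ref{lem:bs}. Otherwise $j\neq0$, and so $y^j\notin\gen{a_2}$.

\medskip\noindent
\emph{2.) A non-empty irreducible word $u$ over $a_1,a_2,a_3$ is non-trivial in
$G_{123}$.}

If $u$ has no odd syllable, then $u=a_2^h$ with $h\ne0$, and we are done.
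Otherwise cut $u$ in front of every odd syllable whose generator differs from
that of the previous odd syllable. The pieces are alternately words over
$a_1,a_2$ and over $a_2,a_3$, and each contains an odd syllable. By 1.) none of
them lies in $\gen{a_2}$. Hence $u\ne1$ by (NF).

\medskip\noindent
\emph{3.) The subgroup $F=\gen{a_1,a_3}$ of $G_{123}$ is free with basis
$a_1,a_3$. An irreducible word $u$ over $a_1,a_2,a_3$ which contains an even
syllable does not lie in $F$.}

The first assertion is the special case of 2.) for words without $a_2$. For the
second, assume $u\in F$. After deleting leading odd syllables we may assume that
$u$ begins with an even syllable. Choose an irreducible word $f$ over $a_1,a_3$
with $fu=1$. No rule applies to an odd syllable followed by an even one, so the
word $fu$ is irreducible. This contradicts 2.).

\medskip\noindent
\emph{4.) A non-empty irreducible word $u$ is non-trivial in $H_4$.}

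The shift $i\mapsto i+2$ preserves the rules, so 3.) also holds in $G_{341}$.
Thus we can form $G_{123}*_FG_{341}$, and this group has the presentation of
$H_4$. If $u$ has no even syllable, then it is a non-trivial element of $F$.
Otherwise cut $u$ in front of every even syllable whose generator differs from
that of the previous even syllable. The pieces are alternately words over
$a_1,a_2,a_3$ and over $a_3,a_4,a_1$, and each contains an even syllable. By 3.)
none of them lies in $F$. Hence $u\ne1$ by (NF). \qed
\end{proof}

\subsection{Solving the Word Problem in Higman's group}\label{sec:wp}

\begin{theorem}\label{thm:main}
There is an algorithm which decides in time $\Oh(n^4)$, and hence in time
$\Oh(n^6)$, whether a word of length $n$ in the letters $a_i^{\pm1}$ represents
$1$ in $H_4$.
\end{theorem}

The algorithm applies (R1)--(R3) in any order until the word is irreducible, and
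it accepts if the result is empty. By Prop.~\ref{prop:irr} its answer is
correct. It remains to implement the rules and to bound the time.

Every input letter $a_i^{\pm1}$ becomes a \emph{token} $T$. The token has the
fixed generator $a_i$, the fixed sign $\eps_T=\pm1$, and a variable
\emph{height} $h_T\in\N$, which initially is $0$. A syllable $a_i^m$ is stored
as a non-empty list of tokens with generator $a_i$ such that
\[
m=\sum_T\eps_T2^{h_T}\quad\text{and the heights $h_T$ are pairwise distinct.}
\]
Distinctness implies that $m$ is an odd multiple of $2^{\min_Th_T}$. So
$m\neq0$, and for $k\in\Z$ we have
\begin{equation}\label{eq:test}
2^km\in\Z\iff\min_Th_T+k\ge0.
\end{equation}

All heights are entries of a single table, which initially consists of $e_0=0$.
Thus the exponent of every syllable is a sum of at most $n$ terms. To
\emph{add} some terms to $h_T$ means to copy the sum stored for $h_T$, append
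these terms, insert the result as a new entry by Lem.~\ref{lem:insert}, and let
$T$ point to it. Old entries are kept. The rules are carried out as follows.
\begin{itemize}
\item For (R1) we join the two lists. As long as two tokens $S,T$ in the list
have equal height, we do the following. If their signs differ, we delete both.
If their signs agree, we delete $S$ and add the term $2^0$ to $h_T$; we say that
$T$ \emph{absorbs} $S$. If the list becomes empty, we remove the syllable.
\item For (R2) we add the terms of $k$, and for (R3) the terms of $-k$, to the
height of every token of $m$. The new heights are distinct, and they are
non-negative by Eq.~\ref{eq:test}. Then we exchange the two syllables. We say
that every token of one syllable \emph{crosses} every token of the other.
\end{itemize}

The next lemma shows that the computation terminates and respects the size
limits of Def.~\ref{def:table} and Lem.~\ref{lem:insert}.

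\begin{lemma}\label{lem:count}
There are $\Oh(n^2)$ rule applications. Every height is a sum of fewer than $n$
terms, and the table never has more than $n^2$ entries.
\end{lemma}

\begin{proof}
Consider an even and an odd token. They lie in different syllables, and their
order in the word changes only when they cross. Before a crossing the even token
is on the left, and afterwards it is on the right. Hence they cross at most
once. It follows that (R2) and (R3) are applied at most $n^2/4$ times. These
rules preserve the number of syllables and (R1) decreases it, so (R1) is applied
fewer than $n$ times.

Now fix a token $T$. Each term added to $h_T$ is due to another token $S$:
either $S$ has the opposite parity and crosses $T$, or $S$ has the same parity
and is absorbed by $T$. In both cases $S$ contributes one term, and it does so
only once. Therefore $h_T$ receives at most $n-1$ terms and changes at most
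$n-1$ times. The table has at most $1+n(n-1)\le n^2$ entries. \qed
\end{proof}

We finish the proof of Thm.~\ref{thm:main} by adding up the costs.
\begin{enumerate}[i)]
\item There are at most $n^2$ insertions into the table. By
Lem.~\ref{lem:insert} they take time $\Oh(n^4)$ in total.
\item For every two adjacent syllables we record whether a rule applies to them.
There are $n-1$ such pairs at the start, and a rule application creates at most
three new ones. So we need $\Oh(n^2)$ tests. For (R1) a test just compares
generators. For (R2) and (R3), by Eq.~\ref{eq:test}, it finds a least height
$h_T$ and the sign of $h_T\pm k$, which is a sum of at most $L$ terms. By
Lem.~\ref{lem:eval} all tests together take time $\Oh(n^3\log n)$.
\item A search for two tokens of equal height takes $\Oh(n^2)$ comparisons of
labels. It either leads to the deletion of a token or ends an application of
(R1). Hence there are at most $2n$ searches, and they take time $\Oh(n^3)$.
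\item The remaining work is to select a pair to which a rule applies and to copy
lists. This takes time $\Oh(n)$ per rule application or insertion, hence
$\Oh(n^3)$ in total.
\end{enumerate}
The overall time is $\Oh(n^4)$. \qed

\begin{remark}\label{rem:tree}
The bottleneck is the recomputation of labels in Lem.~\ref{lem:insert}. To avoid
it, keep the entries in a balanced search tree in which every node stores the
sum of the gaps in its subtree \cite[Ch.~14]{clrs}. A label is then computed on
demand in time $\Oh(\log n)$, and the sums are updated in time $\Oh(\log n)$
after an insertion. Lem.~\ref{lem:eval} keeps its bound, and
Lem.~\ref{lem:insert} takes time $\Oh(n\log^2n)$. Now i) costs
$\Oh(n^3\log^2n)$ and ii)--iv) cost $\Oh(n^3\log n)$. So the Word Problem is
solved in time $\Oh(n^3\log^2n)$.
\end{remark}

\begin{remark}\label{rem:compressed}
The proof in \cite{dlu} also admits compressed inputs. There the exponents are
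signed sums of nodes of a power circuit, with at most $n$ nodes and at most $n$
summands in total. Each node has a value $2^e$, where $e\ge0$ is a signed sum of
the values of its successors. Our proof covers this case, too. Insert the
numbers $e$ into the table, successors first, and make each summand a syllable
with one token of the appropriate initial height. All heights remain sums of
fewer than $2n$ terms, so it suffices to use Sect.~\ref{sec:tables} with $2n$ in
place of $n$.
\end{remark}

\section{Conclusion and future research}

The Word Problem of $H_4$ can be solved by sorting syllables in one direction,
and the same one-directional movement keeps the compressed integers few and
short. The argument uses that the generators split into even and odd ones. It
does not apply as it stands to Higman groups with an odd number of generators,
which are covered by the $\Oh(n^6)$ bound of Laun \cite{laun}. It would be
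interesting to find equally simple rules for them. Another question concerns
parallel complexity. Mattes and Wei{\ss} \cite{mw} placed the Word Problem of
the Baumslag group in $\mathbf{NC}$, and one may ask whether the rules
(R1)--(R3) can be scheduled so as to give the same result for $H_4$.

\end{document}
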